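\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}
\renewcommand{\qedsymbol}{{\bf QED}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Sf}{\mathbf{S5}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cm}{\mathsf{Cm}\,}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cv}{^{\smallsmile}}
\newcommand{\cp}{\mathbin{;}}
\newcommand{\Dm}{\Diamond}

\begin{document}

\title{Formalizing second-order logic in $\Sf^3\times\Sf$:\\
the product of modal logics is not associative}
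\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We translate full second-order logic into the propositional modal logic
$\Sf^3\times\Sf$. The same translation works for $\K^3\times\K$ and for
all products in between. As $\Sf^4$ and $\K^4$ are recursively
enumerable, we get $\Sf^3\times\Sf\ne\Sf^4$ and $\K^3\times\K\ne\K^4$,
and a negative solution of the associativity problem for products of
modal logics. Associativity can fail for three unimodal factors, too.
The proof builds on the method by which Andr\'eka and N\'emeti
formalized set theory with three commuting $\Sf$ modalities.
\end{abstract}

\section{Introduction}\label{intro-sec}

Segerberg \cite{Se} and Shehtman \cite{Sh} began to multiply modal
logics in the 1970s. To form $L\times L'$, one multiplies every Kripke
frame for $L$ with every Kripke frame for $L'$, and takes the formulas
valid in all the results. The product of frames is associative. Is the
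product of logics associative, too? The difficulty is that $L\times L'$
has frames which are not products, and all of them take part in the next
multiplication. For this problem see \cite[Chapter 3]{GKWZ} and
\cite{Ku07}. To our knowledge it has remained open, also in the special
cases $\Sf^3\times\Sf=\Sf^4$ and $\K^3\times\K=\K^4$.

For two standard factors the additional frames do no harm, by a theorem
of Gabbay and Shehtman \cite{GS}. Thus $(\Sf\times\Sf)\times\Sf=\Sf^3$.
With three factors much less is under control. The logic $\Sf^3$ is not
finitely axiomatizable (Johnson \cite{Jo}) and is undecidable (Maddux
\cite{Ma}). Hirsch, Hodkinson and Kurucz \cite{HHK} extended both results
to all logics between $\K^3$ and $\Sf^3$. The frames for $\Sf^3$ do not
form an elementary class, see \cite{HH09}, \cite{Ku10}. Still, all the
logics $\K^n$ and $\Sf^n$ are recursively enumerable. The familiar
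products which are not, see \cite{Gab}, have a factor such as
$\mathbf{GL}$ whose frames obey a chain condition.

We prove that moving one pair of brackets changes the recursively
enumerable logic $(\Sf\times\Sf)\times(\Sf\times\Sf)$ into a logic as
complex as second-order logic with its standard semantics. Thomason
\cite{Th} reduced second-order logic to the consequence relation between
modal formulas on frames. His reduction uses modal axioms designed for
the purpose, while here nothing is available but $\Sf$ and the product
operation.

Our starting point is the idea of Andr\'eka and N\'emeti \cite{AN}, which
continues Tarski and Givant \cite{TG}. Three commuting $\Sf$ modalities
can simulate equality and substitution, hence the calculus of binary
relations. Pairing functions then pack any number of variables into one,
and so every first-order theory can be written down. What does a fourth
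modality add? It gives a name to the union of an arbitrary family of
subsets of the three-dimensional frame. With it we can say that the
universe of our first-order theory is a union of singletons.

This union is formed in the frame. A representation of the frame by
ternary relations has to preserve finite unions only. We write down a
formula about a family of permutations which, in a product of four
frames, forces one of the permutations to be the identity. When only
finite unions are preserved, it forces less: each finite colouring is
preserved by one of the permutations. This is a second-order condition,
and we show that it can enforce full comprehension. The main work is to
build frames for $\Sf^3$ which show that nothing more is forced.

Several further devices are borrowed. Recovering one base set from
simulated diagonals goes back to \cite{Jo}. Reading quantifiers one step
away from the root of a $\K^3$-frame is from \cite{HHK}. The way we force
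red edges in section~\ref{frame-sec} is adapted from the rainbow
construction of Hirsch and Hodkinson \cite{HH}. Nonstandard labels and
Erd\H os graphs play roles related to those of ultrafilters and Erd\H os
graphs in \cite{HH09}.

Section~\ref{thm-sec} states the results. Sections~\ref{ra-sec} and
\ref{ample-sec} define the formula and extract a first-order model from
any model of it. Section~\ref{frame-sec} goes in the opposite direction.
The translation of second-order logic is completed in
section~\ref{so-sec}, and associativity is treated in
section~\ref{ass-sec}.

\section{A simple product logic: three modalities first, the fourth
afterwards}\label{thm-sec}

An {\it $n$-frame} $\F=\langle F,R_1,\dots,R_n\rangle$ is a nonempty set
with $n$ binary relations. Its {\it complex algebra} $\Cm\F$ is the
Boolean algebra of all subsets of $F$ with the operations
$\Dm_iX=\{\xi:\exists\eta\in X\ \xi R_i\eta\}$. The product of an
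$n$-frame $\F$ and an $m$-frame $\F'$ is the $(n+m)$-frame on
$F\times F'$ in which the relations of $\F$ act on the first coordinate
and keep the second fixed, and those of $\F'$ do the opposite.

All logics are normal. We write $L_1\times\dots\times L_k$ for the set of
formulas valid in all frames $\F_1\times\dots\times\F_k$ with
$\F_i\models L_i$, and $L^k$ if all the factors are $L$. Thus in
$\Sf^3\times\Sf$ the first factor is the 3-modal logic $\Sf^3$. The
{\it cube} $N^3$ is the product of three copies of
$\langle N,N\times N\rangle$. If $\Cm\F$ embeds in the complex algebra of
a cube, then $\F\models\Sf^3$. A second-order sentence is {\it valid} if
it is true in all structures, with the relation variables ranging over
all relations.

\begin{thm}\label{main-t}{\sf (Formalizability of second-order logic)}
There is a recursive function $\Tr$ from second-order sentences to
4-modal formulas such that the following hold whenever
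$\K^3\subseteq L\subseteq\Sf^3$ and $\K\subseteq L'\subseteq\Sf$.
\begin{itemize}
\item[(i)] $\sigma$ is valid\quad iff\quad $\Tr(\sigma)\in L\times L'$.
\item[(ii)] If $L$ and $L'$ are recursively enumerable, then
$L\times L'$ is many-one equivalent to second-order validity.
\end{itemize}
\end{thm}

The next theorem says that $(A\times B)\times C\ne A\times(B\times C)$
already for $A=\Sf\times\Sf$ and $B=C=\Sf$.

\begin{thm}\label{ass-t}{\sf (Failure of associativity)}
Let each of $L_1,\dots,L_4$ be one of $\K$, $\mathbf T$, $\mathbf{K4}$,
$\mathbf{S4}$, $\Sf$. Then
\begin{itemize}
\item[(i)] $(L_1\times L_2)\times(L_3\times L_4)=
L_1\times L_2\times L_3\times L_4$ is recursively enumerable;
\item[(ii)] $((L_1\times L_2)\times L_3)\times L_4=
(L_1\times L_2\times L_3)\times L_4$ is many-one equivalent to
second-order validity.
\end{itemize}
In particular, these two logics are different.
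\end{thm}

One may prefer to ask the question for unimodal factors only. The answer
is the same.

\begin{thm}\label{uni-t}{\sf (Failure for three unimodal logics)}
There is a Kripke complete unimodal logic $L_0$, whose frames are defined
by one first-order sentence, such that $L_0\times(\Sf\times\Sf)$ and
$L_0\times\Sf\times\Sf$ are recursively enumerable, while second-order
validity is many-one reducible to $(L_0\times\Sf)\times\Sf$.
\end{thm}

\begin{discussion}
By Theorem~\ref{main-t}, the logics $\Sf^3\times\Sf$ and $\K^3\times\K$
have no recursive axiomatization and are not even arithmetical. Since
some second-order sentence is valid iff the continuum hypothesis holds,
some modal formula belongs to $\Sf^3\times\Sf$ iff the continuum
hypothesis holds. The exponent $3$ is the least possible, because
$\Sf^2\times\Sf=\Sf^3$. A formula in $\K^4$ but not in $\Sf^3\times\Sf$
is described in Remark~\ref{explicit-r}.
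\end{discussion}

\section{Finding algebras of relations in frames for $\K^3$}\label{ra-sec}

In this section a {\it structure} is a nonempty set $N$ with a ternary
relation $T$ and with interpretations of finitely many binary relation
symbols, one of which is $\sU$. {\it Terms} are built from the relation
symbols, one variable $P$ and the identity constant $1'$. The operations
are intersection $\cdot$, complement $-$, converse ${}\cv$, composition
$\cp$, and the unary operation
$$\n(a)=\{(x,y):\exists z\,(T(x,y,z)\text{ and }(x,z)\in a)\}.$$
We use $0$, $1$ and $\le$ as the usual abbreviations. The value of a term
$\tau$ at $P=a$ is written $\tau(a)$. A term is {\it linear} if it is
obtained from $P$ by repeatedly applying $\n$, intersecting with a
$P$-free term, or composing on either side with a $P$-free term.

Throughout the section $i,j,k$ are distinct members of $\{1,2,3\}$,
unless stated otherwise. Let $\Omega=N_1\times N_2\times N_3$ be
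nonempty. For $X\subseteq\Omega$, let $C_iX$ be the set of triples that
agree with some member of $X$ outside coordinate $i$. Given surjections
$e_i:N_i\to N$, a relation $a\subseteq N^2$ has six {\it placements}
$$a^{ij}=\{s\in\Omega:(e_is_i,e_js_j)\in a\}.$$
If $D_{ij}$ denote the placements of the identity, then
\begin{gather}
a^{kj}=C_i(D_{ik}\cap a^{ij}),\qquad a^{ik}=C_j(D_{jk}\cap a^{ij}),
\label{subst}\\
(a\cv)^{12}=a^{21},\qquad (a\cp b)^{12}=C_3(a^{13}\cap b^{32}).
\label{comp}
\end{gather}

\begin{lem}\label{sim-l}{\sf (Simulating equality and substitution)}
\begin{itemize}
\item[(i)] Suppose that sets $D_{ij}=D_{ji}\subseteq\Omega$ satisfy
$C_kD_{ij}=D_{ij}$, $C_iD_{ij}=\Omega$ and
$D_{ij}\cap D_{ik}\subseteq D_{jk}$ for all $i,j,k$. Then they are the
placements of the identity, for suitable $N,e_1,e_2,e_3$.
\item[(ii)] Any six sets $X^{ij}$ that satisfy the equations
(\ref{subst}) in place of the $a^{ij}$ are the placements of a unique
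relation.
\end{itemize}
\end{lem}

\begin{proof}
(i) View $D_{ij}$ as a set of edges between $N_i$ and $N_j$. We get a
tripartite graph in which every vertex has neighbours in both other
parts, and two neighbours of a vertex are adjacent if they lie in
different parts. Let $x,x'\in N_i$ have a common neighbour $y\in N_j$.
Then $x,y,x'$ have the same neighbours in $N_k$. Repeating the argument
with one of these, we see that $x,x'$ have the same neighbours in $N_j$,
too. It follows that every component is a complete tripartite graph
meeting all three parts. Let $N$ be the set of components, and let $e_i$
send a vertex to its component.

(ii) By either equation, $X^{ij}$ does not depend on coordinate $k$.
Hence the first equation shows that membership of $s$ in $X^{kj}$ depends
on $s_k$ only through $e_ks_k$, and the second shows the same for
$X^{ik}$. So each $X^{ij}$ is the $ij$-placement of some relation
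$a_{ij}$. The equations now say $a_{kj}=a_{ij}=a_{ik}$, so the six
relations are equal.
\end{proof}

For formulas $\varphi,\psi$ without modalities and for $1\le l\le4$, put
\begin{align*}
[\varphi]&=\Box_1\Box_2\Box_3\Box_4\varphi,\\
[\psi=\exists_l\varphi]&=\Box_{\ne l}\big((\Dm_l\varphi\to\Box_l\psi)
\land(\Dm_l\psi\to\Dm_l\varphi)\big),
\end{align*}
where $\Box_{\ne l}$ is $\Box_1\Box_2\Box_3\Box_4$ with $\Box_l$ left
out.

\begin{defn}\label{alpha-d}(Translating equations into modal formulas)
Let $\Gamma$ be a finite set of equations between terms, in which both
$P$ and $\sU$ occur, and let $\Sub(\Gamma)$ be the set of its subterms.
We use propositional variables $t$, $d_{ij}=d_{ji}$, and $\tau^{ij}$ for
$\tau\in\Sub(\Gamma)$. The formula $\alpha_\Gamma$ is the conjunction of
$\Dm_1\Dm_2\Dm_3\Dm_4\top$ and all the following formulas, where the
displayed terms range over $\Sub(\Gamma)$.
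\begin{itemize}
\item[(M1)] $[d_{ij}=\exists_kd_{ij}]$,\quad $[\top=\exists_id_{ij}]$,\quad
$[d_{ij}\land d_{ik}\to d_{jk}]$.
\item[(M2)] $[\tau^{kj}=\exists_i(d_{ik}\land\tau^{ij})]$,\quad
$[\tau^{ik}=\exists_j(d_{jk}\land\tau^{ij})]$.
\item[(M3)] $[(1')^{12}\leftrightarrow d_{12}]$,\quad
$[(-\tau)^{12}\leftrightarrow\neg\tau^{12}]$,\quad
$[(\mu\cdot\tau)^{12}\leftrightarrow\mu^{12}\land\tau^{12}]$,\\
$[(\tau\cv)^{12}\leftrightarrow\tau^{21}]$,\quad
$[(\mu\cp\tau)^{12}=\exists_3(\mu^{13}\land\tau^{32})]$,\\
$[\n(\tau)^{12}=\exists_3(t\land\tau^{13})]$.
\item[(M4)] $[\mu^{12}\leftrightarrow\tau^{12}]$ for each equation
$\mu=\tau$ in $\Gamma$.
\item[(M5)] $[v=\exists_4v]$, where $v$ is $t$, or $d_{ij}$, or $r^{12}$
for a relation symbol $r$.
\item[(M6)] $[\sU^{12}=\exists_4P^{12}]$.
\end{itemize}
\end{defn}

In the next theorem, $\bigvee$ denotes the least upper bound in $\A$. An
infinite join may be larger than the union.

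\begin{thm}\label{ra-t}
Suppose that $\alpha_\Gamma$ is satisfiable in $\F\times\F'$, where
$\F\models\K^3$ and $\F'$ is any 1-frame. Then there are a structure with
universe $N$, a field $\A$ of subsets of $N^2$ which is complete as a
Boolean algebra, and a nonempty family of relations $P_w$ $(w\in W)$,
such that
\begin{itemize}
\item[(i)] each $P_w$ satisfies $\Gamma$, and $\tau(P_w)\in\A$ for all
$\tau\in\Sub(\Gamma)$;
\item[(ii)] $\sU=\bigvee_{w\in W}P_w$;
\item[(iii)] $\tau(\bigvee_{w\in Q}P_w)=\bigvee_{w\in Q}\tau(P_w)$ for
all linear $\tau\in\Sub(\Gamma)$ and all $Q\subseteq W$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\alpha_\Gamma$ be true at $(\xi,\xi')$. Take a new propositional
variable for each $X\subseteq F$ and evaluate it in $\F$ as $X$. Since
$\F\models\K^3$, the set of 3-modal formulas true at $\xi$ is finitely
satisfiable in products of three frames. By first-order compactness,
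applied to the three-sorted standard translation, the whole set is
satisfied at a point $g$ of a product $\G=\G_1\times\G_2\times\G_3$. We
may assume that $g$ generates $\G$. The valuation is then a homomorphism
$h:\Cm\F\to\Cm\G$, and $g\in h(X)$ iff $\xi\in X$.

Let $N_i$ be the set of successors of $g_i$ in $\G_i$, let
$\Omega=N_1\times N_2\times N_3$, and put $h_0(X)=h(X)\cap\Omega$. Let
$F_0$ be the set of points reached from $\xi$ by an $R_1$-step, an
$R_2$-step and an $R_3$-step, in this order. Then $h_0(X)\ne\emptyset$
iff $\xi\in\Dm_1\Dm_2\Dm_3X$ iff $X$ meets $F_0$. So
$\Omega\ne\emptyset$, the range $\B$ of $h_0$ is a field of sets
isomorphic to the power set of $F_0$, and $h_0$ takes arbitrary unions to
joins in $\B$. Further,
$$h_0(Y)=C_ih_0(X)\quad\text{iff}\quad
\xi\in\Box_j\Box_k\big((\Dm_iX\to\Box_iY)\cap(\Dm_iY\to\Dm_iX)\big).$$
If the right side holds for each of the pairs $(X_m,Y_m)$, then it holds
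for $(\bigcup X_m,\bigcup Y_m)$. Therefore
\begin{equation}\label{add}
\text{if all $Z_m$ and all $C_iZ_m$ are in $\B$, then }
C_i\bigvee_mZ_m=\bigvee_mC_iZ_m .
\end{equation}

Let $W$ be the nonempty set of successors of $\xi'$. For a variable $v$
of $\alpha_\Gamma$ and $w\in W$, put
$v_w=h_0(\{\eta:v\text{ is true at }(\eta,w)\})$, and extend this to
Boolean combinations. A conjunct $[\varphi]$ gives $\varphi_w=\Omega$. A
conjunct $[\psi=\exists_l\varphi]$ gives $\psi_w=C_l\varphi_w$ if
$l\le3$, and $\psi_w=\bigvee_{w'\in W}\varphi_{w'}$ if $l=4$. In
particular the values of the variables in (M5) do not depend on $w$.

By (M1) and Lemma~\ref{sim-l}(i) we get $N$ and $e_1,e_2,e_3$. Let $\A$
consist of the relations on $N$ all of whose placements are in $\B$. This
is a field of sets. For $a_m\in\A$, the six joins $\bigvee_ma_m^{ij}$
satisfy (\ref{subst}), by (\ref{add}). By Lemma~\ref{sim-l}(ii) they are
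the placements of one relation. So $\A$ is complete, and the placement
maps preserve all joins.

By (M2), the sets $\tau^{ij}_w$ are the placements of a relation
$\tau_w\in\A$. This defines the $P_w$ and interprets the relation
symbols. Put $T=\{(e_1s_1,e_2s_2,e_3s_3):s\in t_w\}$. Since the $e_i$ are
onto, for any relations $a,b$ on $N$ we have
\begin{equation}\label{nn}
b^{12}=C_3(t_w\cap a^{13})\quad\text{implies}\quad b=\n(a).
\end{equation}
Now (M3), (\ref{comp}) and (\ref{nn}) give $\tau_w=\tau(P_w)$ by
induction on $\tau$. Thus (i) follows from (M4), and (ii) from (M6).

We prove (iii) by induction. Let $\tau$ be obtained from the linear term
$\mu$ in one step, and put $a=\bigvee_{w\in Q}\mu_w$ and
$b=\bigvee_{w\in Q}\tau_w$. If $\tau=\mu\cdot c$ with $c$ a $P$-free
term, then $b=a\cdot c$, because meets distribute over joins in a
complete Boolean algebra. If $\tau=\mu\cp c$, then (\ref{add}) gives
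$b^{12}=C_3(a^{13}\cap c^{32})$, so $b=a\cp c$. The case $c\cp\mu$ is
symmetric. If $\tau=\n(\mu)$, then (\ref{add}) and (\ref{nn}) give
$b=\n(a)$.
\end{proof}

We will also need a way of satisfying $\alpha_\Gamma$. In the next lemma
$N_i=N$ and the $e_i$ are the identity.

\begin{lem}\label{conv-l}
Fix a structure with universe $N$. Let $\F$ be a frame with three
equivalence relations, and let $h$ embed $\Cm\F$ in $\Cm N^3$. Suppose
that the range of $h$ contains $T$, all $D_{ij}$, and $r^{12}$ for all
relation symbols $r$. Suppose that $W\ne\emptyset$, that the relations
$P_w$ $(w\in W)$ satisfy $\Gamma$, and that there are $X_w\subseteq F$
with $h(X_w)=P_w^{12}$ and $h(\bigcup_wX_w)=\sU^{12}$. Then
$\alpha_\Gamma$ is satisfiable in $\F\times\langle W,W\times W\rangle$.
\end{lem}

\begin{proof}
By (\ref{subst}), (\ref{comp}) and $\n(a)^{12}=C_3(T\cap a^{13})$, all
the sets $\tau(P_w)^{ij}$ are in the range of $h$. Make $\tau^{ij}$ true
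at $(\eta,w)$ iff $\eta\in h^{-1}(\tau(P_w)^{ij})$, and evaluate $t$ and
$d_{ij}$ likewise from $T$ and $D_{ij}$. All four relations of the
product are equivalences, so $[\psi=\exists_l\varphi]$ holds if
$\psi\leftrightarrow\Dm_l\varphi$ holds everywhere. Thus (M1)--(M4) hold
because $h$ is an embedding, (M5) holds by the definition of the
valuation, and (M6) holds by the assumption on $\bigcup_wX_w$.
\end{proof}

\section{Finding ample models in frames for $\K^3$}\label{ample-sec}

We now introduce the second-order condition mentioned in the
introduction.

\begin{defn}\label{ps-d}(Permutation systems)
A {\it permutation system} $\langle U,\sim,\lambda,\rho\rangle$ consists
of an equivalence relation $\sim$ on $U$ and two functions
$\lambda,\rho:U\to U$ with the same infinite range $M$, each of which
maps every $\sim$-class bijectively onto $M$. It is {\it ample} if for
every function $\chi$ on $M$ with finite range there is a $\sim$-class on
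which $\chi\lambda=\chi\rho$.
\end{defn}

Thus each class is the graph of a permutation
$\lambda u\mapsto\rho u$ of $M$, and ampleness says that every finite
colouring is preserved by one of these permutations.

Call a first-order sentence $\theta$ {\it suitable} if its vocabulary
consists of binary relation symbols, among them $\sim,\lambda,\rho,p,q$,
and the following hold in each of its models: $\sim,\lambda,\rho$ form a
permutation system; $p,q$ are total functions; and every pair of elements
is $(pu,qu)$ for some $u$. A model of $\theta$ is {\it ample} if its
permutation system is. The next lemma is due to Tarski \cite{TG}. We give
the proof that keeps all the data in one variable, in the manner of
\cite{AN}.

\begin{lem}\label{pair-l}{\sf (Simulating variables with pairing
functions)}
From a suitable $\theta$ one can compute a term $\tau_\theta$ in the
symbols of $\theta$, without $\n$ and $P$, such that $\theta$ is
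equivalent to $\tau_\theta=1$.
\end{lem}

\begin{proof}
The conditions on $p,q$ are equivalent to $p\cv\cp p\le1'$,
$q\cv\cp q\le1'$ and $p\cp1=q\cp1=p\cv\cp q=1$. Assume these. Let the
variables of $\theta$ be among $v_0,\dots,v_m$, with $m\ge1$, and let
$p_i=q\cp\dots\cp q\cp p$, with $i$ factors $q$. Every $(m+1)$-tuple is
$(p_0u,\dots,p_mu)$ for some $u$. For each formula $\varphi$ in these
variables we define a term $\hat\varphi$ which denotes the set of all
pairs $(u,u')$ such that $\varphi(p_0u,\dots,p_mu)$ holds. For
$r(v_i,v_j)$ take $((p_i\cp r)\cdot p_j)\cp1$, with $1'$ as $r$ for
equality. Connectives become Boolean operations. For
$\exists v_i\varphi$ take
$\big(\prod_{j\ne i}(p_j\cp p_j\cv)\big)\cp\hat\varphi$. So $\theta$ is
equivalent to $\hat\theta=1$ together with the equations for $p,q$.
Boolean operations combine finitely many equations into one of the form
$\tau=1$.
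\end{proof}

We represent a set $X\subseteq N$ by the relation $N\times X$. Composing
it with $r$ on the right then gives the $r$-image of $X$. We read
$T(x,y,z)$ as ``$z$ is a name of the pair $(x,y)$'', so that
$\n(N\times X)$ is the set of pairs having a name in $X$.

\begin{defn}\label{gamma-d}(The equations $\Gamma_\theta$)
Let $\theta$ be suitable. Take new relation symbols $\sU$, $E$, $A_{ki}$
($k=1,2$ and $0\le i\le3$) and $H_{ij}$ ($0\le i<j\le3$). Put
$$e=\sU\cdot\sU\cv,\qquad f_{12}=\rho,\quad f_{13}=\lambda,\quad
f_{23}=1'.$$
For a subterm $\mu$ of $\tau_\theta$, let $\mu^e$ be its relativization
to $e$, in which $1'$ and all complements are intersected with $e$. The
set $\Gamma_\theta$ consists of the following.
\begin{itemize}
\item[(E1)] $\sU=1\cp\sU$,\quad $P=1\cp P$,\quad $P\cp1=1$,\quad
$P\cdot P\cv\le1'$.
\item[(E2)] $\tau_\theta^e=e$, and $r\le e$ for the symbols $r$ of
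$\theta$. Also the trivial equations $P\cp\mu^e=P\cp\mu^e$ and
$P\cp(\mu^e)\cv=P\cp(\mu^e)\cv$ for all subterms $\mu$ of $\tau_\theta$,
which serve to put these terms into $\Sub(\Gamma_\theta)$.
\item[(E3)] $1\cp\big(\prod_{i=0}^3(A_{1i}\cp A_{2i}\cv)\big)\cp1=1$,\\
$(A_{1i}\cv\cp A_{1j})\cdot(A_{2i}\cv\cp A_{2j})\le H_{ij}$\quad and\quad
$E\cv\cp H_{0j}\le H_{0j}$\quad for $0\le i<j\le3$.
\item[(E4)] $H_{01}\le\n(\sU)$,\quad $\n(P)\cdot\n(-P)=0$.
\item[(E5)] $\n(P\cp{\sim})\cdot H_{01}\le E\cp\n(P)$.
\item[(E6)] $(\n(P)\cp H_{ij})\cdot H_{0j}\le\n(P\cp f_{ij})$\quad for
$1\le i<j\le3$.
\end{itemize}
We write $\alpha_\theta$ for $\alpha_{\Gamma_\theta}$.
\end{defn}

Intuitively, (E3) produces points $x,y_1,y_2,y_3$ which are pairwise
$H$-related. If $(x,y_1)$ has name $u$, then (E6) gives $(x,y_3)$ the
name $\lambda u$ directly, and the name $\rho u$ by way of $y_2$. By (E5)
we can make $u$ run through a whole $\sim$-class by moving $x$ along $E$.

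\begin{thm}\label{ample-t}
Let $\theta$ be suitable. If $\alpha_\theta$ is satisfiable in
$\F\times\F'$, where $\F\models\K^3$, then $\theta$ has an ample model.
\end{thm}

\begin{proof}
Apply Theorem~\ref{ra-t}. By (E1) and Theorem~\ref{ra-t}(ii),
$\sU=N\times U$ for some $U\subseteq N$, and each $P_w$ has the form
$N\times\{u\}$ with $u\in U$. Let $U_0$ be the set of these $u$, and
write $P_u=N\times\{u\}$. By (E2), $U$ is a model of $\theta$. We show
that its substructure $U_0$ is an ample model of $\theta$.

First, if $\emptyset\ne X\subseteq U$ and $N\times X\in\A$, then $X$
meets $U_0$. Otherwise $N\times(U\setminus X)$ would be an upper bound of
the $P_w$ in $\A$, strictly smaller than $\sU$. It follows by induction
that each subterm $\mu$ of $\tau_\theta$ has the value $\mu^e\cap U_0^2$
in $U_0$. Only composition needs an argument. Let $u,v\in U_0$ and
$(u,v)\in\mu_1^e\cp\mu_2^e$. The set $X$ of intermediate points is
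nonempty, and
$N\times X=(P_u\cp\mu_1^e)\cdot(P_v\cp(\mu_2^e)\cv)\in\A$. So there is an
intermediate point in $U_0$. We conclude that $U_0\models\theta$. In
particular $U_0$ is closed under the functions $\lambda,\rho$.

For $Q\subseteq U_0$ put
$m(Q)=\bigvee_{u\in Q}\n(P_u)=\n(\bigvee_{u\in Q}P_u)$. We claim:
\begin{itemize}
\item[(a)] $m$ preserves finite unions and disjointness;
\item[(b)] $(m(Q)\cp H_{ij})\cdot H_{0j}\subseteq m(f_{ij}[Q])$ for
$1\le i<j\le3$;
\item[(c)] if $Q$ meets every $\sim$-class of $U_0$, then
$H_{01}\subseteq E\cp m(Q)$.
\end{itemize}
Finite joins in $\A$ are unions, and the relations $\n(P_u)$ are pairwise
disjoint by (E4). This gives (a). The left side of (E6) is linear, so (b)
follows from Theorem~\ref{ra-t}(iii). For (c), note that
$H_{01}\subseteq\n(\sU)=m(U_0)$, so $H_{01}$ is the join of the relations
$\n(P_v)\cdot H_{01}$ with $v\in U_0$. Given $v$, choose $u\in Q$ with
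$u\sim v$. By (E5),
$$\n(P_v)\cdot H_{01}\subseteq\n(P_u\cp{\sim})\cdot H_{01}\subseteq
E\cp\n(P_u)\subseteq E\cp m(Q).$$
The last relation belongs to $\A$, by Theorem~\ref{ra-t}(iii) for the
term $E\cp\n(P)$. Hence it includes the join, and (c) is proved.

Suppose that a finite colouring $\chi$ shows that $U_0$ is not ample. For
each colour $c$ let
$$Q_c=\{u\in U_0:\chi\lambda u=c\ne\chi\rho u\}.$$
The union of the $Q_c$ meets every class. By (E3) there are points
$y_0,y_1,y_2,y_3\in N$ with $(y_i,y_j)\in H_{ij}$ for all $i<j$. By (c)
and (a), there are a point $x$ and a colour $c$ with $(y_0,x)\in E$ and
$(x,y_1)\in m(Q_c)$. By (E3), $(x,y_j)\in H_{0j}$ for $j=1,2,3$. Three
applications of (b) now give
$$(x,y_3)\in m(\lambda[Q_c]),\qquad (x,y_2)\in m(\rho[Q_c]),\qquad
(x,y_3)\in m(\rho[Q_c]).$$
But $\lambda[Q_c]$ and $\rho[Q_c]$ are disjoint. This contradicts (a).
\end{proof}

\section{Building frames for $\Sf^3$ from ample models}\label{frame-sec}

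This section is devoted to the converse of Theorem~\ref{ample-t}.

\begin{thm}\label{frame-t}
If the suitable sentence $\theta$ has an ample model, then
$\alpha_\theta$ is satisfiable in a frame
$\F\times\langle W,W\times W\rangle$, where $\Cm\F$ embeds in the complex
algebra of a cube.
\end{thm}

Fix an ample model of $\theta$ with universe $U$, and let $M$ be the
range of $\lambda$. Put $U_1=U$ and $U_2=U_3=M$. The {\it classes} of
$U_1$ are the $\sim$-classes, and $U_2$, $U_3$ have the single class $M$.
So for $1\le i<j\le3$ the function $f_{ij}$ maps each class of $U_i$
bijectively onto $U_j$.

\begin{defn}\label{dia-d}(Diagrams)
A {\it diagram over $U$} is a set divided into seven possibly empty sorts
$O,Z_1,Z_2,V_0,V_1,V_2,V_3$, together with the following data. We write
$V=V_0\cup\dots\cup V_3$.
\begin{itemize}
\item An injective function $\val:O\to U$.
\item An equivalence relation $E$ on $V_0$. Its classes are called
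{\it blocks}.
\item A relation of {\it adjacency} between $Z_1\cup Z_2$ and $V$.
\item A set $S(z_1,z_2)\subseteq\{0,1,2,3\}$ for each
$(z_1,z_2)\in Z_1\times Z_2$.
\item A {\it colour}, which is red, $1$ or $2$, for each unordered pair
of points of $V$ that have different sorts.
\item A {\it name} $\nu(x,y)\in U_i$ for each red pair with $x\in V_0$
and $y\in V_i$.
\end{itemize}
The data must satisfy the conditions below.
\begin{itemize}
\item[(D1)] Two points with a common neighbour in $Z_k$ are not joined in
colour $k$.
\item[(D2)] If $z_1\in Z_1$ and $z_2\in Z_2$ have a common neighbour in
$V_i$, then $i\in S(z_1,z_2)$.
\item[(D3)] Distinct points $x,x'$ of a block have the same neighbours,
and they are joined to each $y\in V\setminus V_0$ in the same colour. If
this colour is red and $y\in V_i$, then $\nu(x,y)$ and $\nu(x',y)$ are
distinct members of one class of $U_i$.
\item[(D4)] If $x\in V_0$, $y\in V_i$, $y'\in V_j$ form a red triangle
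and $1\le i<j\le3$, then $\nu(x,y')=f_{ij}(\nu(x,y))$.
\end{itemize}
A {\it node} is a block or a single point of $V\setminus V_0$. By (D3) we
may speak of adjacency and colours for nodes.
\end{defn}

The {\it type} of a tuple of points, repetitions allowed, is the
isomorphism type of the diagram induced on these points with the tuple
distinguished. Isomorphisms preserve all the data, and fix values and
names.

\begin{defn}\label{frame-d}(The frame $\F$)
Let $F$ be the set of all types of triples in diagrams over $U$, and $F_2$
the set of all types of pairs. Let $\partial_i:F\to F_2$ omit the $i$-th
point. Put $\F=\langle F,R_1,R_2,R_3\rangle$, where $\xi R_i\eta$ iff
$\partial_i\xi=\partial_i\eta$.
\end{defn}

We are going to represent $\Cm\F$ with the help of nonstandard names.
Regard $U$ as a structure in which every finitary relation has a symbol.
By ampleness, the set of formulas
$$\forall v\,\big(v\sim u\to(\lambda v\in Q\leftrightarrow\rho v\in Q)\big)
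\qquad(Q\subseteq U)$$
in the free variable $u$ is finitely satisfiable in $U$. So it is
realized in an elementary extension $U^*$. We write $Q^*$ for the
interpretation in $U^*$ of a relation $Q$, but leave the stars off
$\sim,\lambda,\rho,f_{ij}$. For $u,v\in U^*$, let $u\equiv v$ mean that
$u,v$ belong to the same sets $Q^*$ with $Q\subseteq U$. We have obtained
a $\sim$-class $C_\infty$ of $U^*$ such that
\begin{equation}\label{twin}
\lambda v\equiv\rho v\quad\text{for all }v\in C_\infty .
\end{equation}

A {\it weak diagram} is defined like a diagram over $U^*$, except that
for $(i,j)=(2,3)$ condition (D4) is weakened to
$\nu(x,y')\equiv\nu(x,y)$. It is {\it good} if
\begin{itemize}
\item[(G1)] $O=U^*$ and $\val$ is the identity;
\item[(G2)] each block $X$ has cardinality $|M^*|$, and if it is joined
in red to $y\in V_i$, then $\nu(\cdot,y)$ maps $X$ bijectively onto a
class of $U_i^*$;
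\item[(G3)] whenever $i\in S(z_1,z_2)$, the points $z_1,z_2$ have a
common neighbour in $V_i$.
\end{itemize}

\begin{lem}\label{ext-l}
Let $N$ be a good weak diagram and let $B\subseteq N$, $|B|\le2$. Let
$\Delta$ be a diagram over $U^*$ on $B\cup\{c\}$, where $c\notin B$,
which agrees with $N$ on $B$. Then $N$ has a good extension, in which no
old block is enlarged, such that $\Delta$ embeds in this extension by a
map fixing $B$.
\end{lem}

\begin{proof}
In the first three cases $N$ itself will do.

{\it Case 1: $c\in O$.} Use the point of $O$ with the same value as $c$.

{\it Case 2: $c$ is in the block of some $x\in B$.} If $B$ has a point
$y$ joined to $x$ in red, use the point $x'$ of the block of $x$ for
which $\nu(x',y)$ is the name prescribed for $(c,y)$. It exists and
differs from $x$, by (D3) and (G2). Otherwise, by (D3), any point of that
block outside $B$ can be used.

{\it Case 3: $c\in V$ has a neighbour in $Z_1$ and one in $Z_2$ in
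$\Delta$.} Then $B$ consists of these two neighbours, and we use (D2) and
(G3).

{\it Case 4: $c\in V$, and the previous cases do not apply.} Add a new
node containing $c$. If $c\in V_0$, this is a block of size $|M^*|$. Its
neighbours are those prescribed by $\Delta$, and no others. Choose $k$ so
that it has no neighbour in $Z_k$. Join it to the nodes meeting $B$ as
$\Delta$ prescribes, and use colour $k$ for all the other new pairs that
need a colour. Then (D1) holds. The new node is not a common neighbour of
any pair in $Z_1\times Z_2$, so (D2) and (G3) are preserved.

It remains to choose the bijections $\nu(\cdot,y)$ for the new red pairs
of nodes. The only possible new red triangle of nodes is the one given by
$\Delta$. Suppose first that $\Delta$ is not a triangle as in (D4). Then
each new bijection has at most two prescribed values. These are distinct
members of one class, by (D3), and we extend the prescription
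arbitrarily.

Suppose next that $\Delta=\{x,y,y'\}$ is as in (D4). Let $X$ be the block
of $x$, and let $C$ be the class of $U_i^*$ containing the name of
$(x,y)$ in $\Delta$. We need bijections $\nu(\cdot,y):X\to C$ and
$\nu(\cdot,y'):X\to M^*$, with the prescribed values at $x$, such that
$\nu(\cdot,y')=f_{ij}\circ\nu(\cdot,y)$. At most one of the two is
already defined. If neither is, choose the first one with the right value
at $x$. As $f_{ij}:C\to M^*$ is a bijection, the equation determines the
missing map, and its value at $x$ is the right one by (D4) in $\Delta$.

{\it Case 5: $c\in Z_1\cup Z_2$.} By symmetry let $c\in Z_1$. Add $c$ as
a new point. Make it adjacent to the nodes meeting $B$ as $\Delta$
prescribes, and to no other old node. Consider any $z\in B\cap Z_2$. So
far at most one node is adjacent to both $c$ and $z$, and by (D2) the
index of its sort is in the set $S(c,z)$ prescribed by $\Delta$. For
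every remaining $i\in S(c,z)$ add a new node of sort $V_i$, adjacent to
$c$ and $z$ only. New blocks have size $|M^*|$. Let $J_z$ be the set of
nodes adjacent to both $c$ and $z$. It has exactly one node for each
$i\in S(c,z)$, and at most one of its nodes is old. For
$z\in Z_2\setminus B$, let $S(c,z)$ be the set of $i$ such that $c,z$
have a common neighbour in $V_i$. Now (D2) and (G3) hold.

Colour all pairs inside each $J_z$ red. If $v\in J_z$ is new and
$v'\notin J_z$, then there is $k$ such that $v,v'$ have no common
neighbour in $Z_k$, since $c,z$ are the only neighbours of $v$. If the
pair needs a colour, give it such a $k$. Then (D1) holds for the new
pairs. The only old pair of nodes that can acquire a new common neighbour
is the one meeting $B$, and for it (D1) holds by $\Delta$.

All new red pairs and red triangles of nodes lie inside the sets $J_z$.
If $J_z$ contains a block $X$, choose a bijection $\beta:X\to C_\infty$.
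For those points $y_i\in V_i$ that are present in $J_z$, put
$$\nu(\cdot,y_1)=\beta,\qquad \nu(\cdot,y_2)=\rho\circ\beta,\qquad
\nu(\cdot,y_3)=\lambda\circ\beta\quad\text{on }X.$$
None of these maps was defined before, as $J_z$ has at most one old node.
They satisfy (G2). They satisfy (D4) for $(1,2)$ and $(1,3)$, and by
(\ref{twin}) they satisfy its weak form for $(2,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frame-t}]
Start from the good weak diagram consisting of $O$ alone. Apply
Lemma~\ref{ext-l} in turn to all pairs $(B,\Delta)$ over the current weak
diagram, taking unions at limits, and repeat this $\omega$ times.
Goodness survives the unions because blocks are never enlarged. We obtain
a good weak diagram $N$ with the following property.
\begin{itemize}
\item[(W)] If $B\subseteq N$ and $|B|\le2$, then every diagram over $U^*$
extending $B$ by one point embeds in $N$ by a map fixing $B$.
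\end{itemize}

A type of a pair or a triple is determined by its values and names
together with the rest of its data, which we call its {\it shape}. There
are finitely many shapes. So a set $X\subseteq F$ or $X\subseteq F_2$
amounts to finitely many relations on $U$, one for each shape.
Interpreting these in $U^*$, we get a set $X^*$. By elementarity, $F^*$
and $F_2^*$ are the sets of types of triples and pairs in diagrams over
$U^*$, the map $X\mapsto X^*$ preserves the Boolean operations, and
$(\partial_i[X])^*=\partial_i[X^*]$.

Every pair $s$ from $N$ has a type $\delta(s)\in F_2^*$. So does every
triple have a type $\delta(s)\in F^*$, unless it is a red triangle of
points $x\in V_0$, $y\in V_2$, $y'\in V_3$ with two different names. In
that case we define $\delta(s)$ by first replacing the name $\nu(x,y')$
with $\nu(x,y)$. This changes the type of just one pair, and it replaces
the only name in that type with an $\equiv$-equivalent one. Hence, if
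$s^{(i)}$ is $s$ without its $i$-th point, then
\begin{equation}\label{face}
\partial_i\delta(s)\in Y^*\quad\text{iff}\quad\delta(s^{(i)})\in Y^*,
\qquad\text{for all }s\in N^3\text{ and }Y\subseteq F_2 .
\end{equation}

Define $h(X)=\{s\in N^3:\delta(s)\in X^*\}$ for $X\subseteq F$. This is a
Boolean homomorphism. It is injective, since every member of $F$ is
realized in $N$ by at most three applications of (W). Let
$Y=\partial_i[X]$, so that $\Dm_iX=\partial_i^{-1}[Y]$. By (\ref{face}),
$$s\in h(\Dm_iX)\quad\text{iff}\quad
\delta(s^{(i)})\in Y^*=\partial_i[X^*].$$
The right side does not involve $s_i$, and it holds for all $s\in h(X)$.
So $C_ih(X)\subseteq h(\Dm_iX)$. Conversely, if the right side holds,
then by (W) we can change $s_i$ so as to obtain a triple whose type is in
$X^*$. Thus $h(\Dm_iX)=C_ih(X)$, and $h$ embeds $\Cm\F$ in $\Cm N^3$.

We finish by applying Lemma~\ref{conv-l}. Interpret the symbols of
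$\theta$ on $O=U^*$ as in $U^*$, and put $\sU=N\times O$. Let $E$ be as
in $N$, let $A_{ki}\subseteq Z_k\times V_i$ be adjacency, and let
$H_{ij}\subseteq V_i\times V_j$ be the set of red pairs. Let $T(x,y,u)$
hold iff $\nu(x,y)$ is defined and equals $u$. The sets $T$, $D_{ij}$ and
$r^{12}$ are the $h$-images of the sets of types defined by the
corresponding conditions over $U$. Take $W=U$ and $P_w=N\times\{w\}$, and
let $X_w$ be the set of types whose second point is in $O$ and has value
$w$. Then $h(X_w)=P_w^{12}$. The union of the $X_w$ is the set of all
types whose second point is in $O$, so $h(\bigcup_wX_w)=\sU^{12}$.

It remains to check that each $P_w$ satisfies $\Gamma_\theta$. Equations
(E1) are clear, and (E2) holds since $U^*\models\theta$. By (W), some
pair has $S(z_1,z_2)=\{0,1,2,3\}$, so (G3) gives the first part of (E3).
The other two parts follow from (D1) and (D3). Each red pair starting in
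$V_0$ has exactly one name, which gives (E4), and (G2) gives (E5).
Finally, (E6) follows from (D4). Its weak form is enough here, because
$w\in U$, and so $v\equiv w$ implies $v=w$.
\end{proof}

\begin{remark}\label{explicit-r}
Let $\theta$ be a suitable sentence which says in addition only that
$\lambda$ and $\rho$ differ on every class. The transpositions of an
infinite set give an ample model, by the pigeonhole principle. Hence
$\neg\alpha_\theta\notin\Sf^3\times\Sf$. On the other hand,
$\neg\alpha_\theta\in\K^4$. Indeed, if $\F$ is itself a product, then in
the proof of Theorem~\ref{ra-t} we can take $h$ to be the identity, and
all joins are unions. The proof of Theorem~\ref{ample-t} then works for
colourings with infinitely many colours. An injective colouring gives a
class on which $\lambda=\rho$, contrary to $\theta$.
\end{remark}

\section{Formalizing second-order logic in $\Sf^3\times\Sf$}\label{so-sec}

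We show that a first-order sentence can turn ampleness into full
comprehension. We use the theorem of Erd\H os \cite{Er} that there are
finite graphs whose girth and chromatic number both exceed any given
bound. By taking disjoint unions we get, for each $n$, a countable graph
of infinite chromatic number with no cycle of length at most $2n+1$.

\begin{lem}\label{so-l}
From a second-order sentence $\sigma$ without nonlogical symbols one can
compute a suitable sentence $\theta_\sigma$ which has an ample model iff
$\sigma$ has an infinite model.
\end{lem}

\begin{proof}
At first we allow additional symbols of any arity. Below, $u,v$ range
over the universe, $a,b$ over the range $M$ of $\lambda$, and $n,k$ over
a new unary predicate $I$. Subscripts are further arguments of the
symbols. Consider the conjunction of the following first-order
statements.
\begin{itemize}
\item[(A1)] $\sim$ is an equivalence relation, and $\lambda,\rho$ are
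functions mapping each class bijectively onto $M$. The set $M$ has at
least two elements, and $a\mapsto(\pi a,\pi'a)$ is a bijection from $M$
onto $M\times M$.
\item[(A2)] $\langle I,<\rangle$ is a linear order with a least element
$0$, in which each $n$ has an immediate successor $n+1$.
\item[(A3)] Each $\gamma_u$ is a function from $M$ to $I$ with bounded
range. If $\gamma_ua=\gamma_ub$, then some $v\sim u$ has
$\pi\lambda v=a$ and $\pi\rho v=b$.
\item[(A4)] Each $G_n$ is a symmetric relation on $M$. For all $u$ and
$n$ there is $(a,b)\in G_n$ with $\gamma_ua=\gamma_ub$.
\item[(A5)] The relation $Y_{n,0}$ includes the identity on $M$, we have
$Y_{n,k}\cp G_n\cp G_n\subseteq Y_{n,k+1}$, and $Y_{n,k}$ is disjoint
from $G_n$ for $k\le n$.
\item[(A6)] The family of sets $\varepsilon_u\subseteq M$ contains
$\emptyset$ and all fibres of all the functions $\gamma_v$, and is closed
under binary unions.
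\item[(A7)] $\sigma$ holds on $M$ when each $l$-ary relation variable
ranges over the relations
$\{(\pi a,\pi\pi'a,\dots,\pi(\pi')^{l-1}a):a\in\varepsilon_u\}$.
\end{itemize}
By (A1), $M$ is infinite. To get a suitable sentence, add the pairing
axioms for $p,q$. Then replace each additional relation, or graph of a
function, by a binary symbol that holds of $(u,u)$ when $u$ codes one of
its tuples, with the coding of Lemma~\ref{pair-l}. Every infinite set has
pairing functions, so this does not change the class of permutation
systems that can be expanded to models.

Take an ample model of (A1)--(A7), and let $Q\subseteq M$. Apply
ampleness to the characteristic function of $\pi^{-1}[Q]$. We get $u$
such that, for all $v\sim u$, we have $\pi\lambda v\in Q$ iff
$\pi\rho v\in Q$. So by (A3),
\begin{equation}\label{fib}
\text{every subset of $M$ is a union of fibres of some $\gamma_u$.}
\end{equation}
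Suppose that some $n\in I$ is greater than all of $0,0+1,0+1+1,\dots$. By
(A5), $G_n$ has no closed walk of odd length, so it is bipartite. Applying
(\ref{fib}) to one side of a bipartition contradicts (A4). Hence $I$ has
order type $\omega$, and each $\gamma_u$ has finitely many fibres. By
(\ref{fib}) and (A6), every subset of $M$ is some $\varepsilon_u$. Thus
the relations in (A7) are all the relations on $M$, and $M$ is a model of
$\sigma$.

Conversely, let $\sigma$ hold on a set $M$ of infinite cardinality
$\kappa$. Choose $\pi,\pi'$ as in (A1). Let $\chi:M\to\omega$ have finite
range. For each $a\in M$ choose a colour $\gamma_\chi a$ which $\chi$
takes $\kappa$ times on $\pi^{-1}[\{a\}]$. Choose distinct points
$m_{a,b}$ ($b\in M$) of this colour in $\pi^{-1}[\{a\}]$. Let $g_\chi$ be
the permutation of $M$ which exchanges $m_{a,b}$ and $m_{b,a}$ whenever
$\gamma_\chi a=\gamma_\chi b$, and fixes all other points. It preserves
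$\chi$.

Let $U\supseteq M$ have cardinality $2^\kappa$, and index its elements
bijectively by the pairs $(\chi,a)$ with $a\in M$. Let $u\sim v$ mean
that their indices have the same $\chi$. If $u$ has index $(\chi,a)$, put
$$\lambda u=a,\qquad\rho u=g_\chi a,\qquad\gamma_u=\gamma_\chi .$$
This is an ample permutation system. With a copy of $\omega$ in $U$ as
$I$, it satisfies (A1)--(A3). The witness for (A3) has index
$(\chi,m_{a,b})$. Let $G_n$ be a graph on $M$ of infinite chromatic number
with no cycle of length at most $2n+1$, and let $Y_{n,k}$ relate the ends
of its walks of length $2k$. Then (A4) and (A5) hold. Let the
$\varepsilon_u$ run through all subsets of $M$. Then (A6) and (A7) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-t}]
By quantifying its nonlogical symbols universally, we may assume that
$\sigma$ has none. Let $\sigma'$ say that $\sigma$ fails on some nonempty
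subset of the universe. Then $\sigma$ is valid iff $\sigma'$ has no
infinite model. Put
$$\Tr(\sigma)=\neg\alpha_{\theta_{\sigma'}} .$$
If $\Tr(\sigma)\notin L\times L'$, then $\alpha_{\theta_{\sigma'}}$ is
satisfiable in some $\F\times\F'$ with $\F\models\K^3$. By
Theorem~\ref{ample-t} and Lemma~\ref{so-l}, $\sigma$ is not valid. If
$\sigma$ is not valid, then by Lemma~\ref{so-l} and Theorem~\ref{frame-t}
the formula $\Tr(\sigma)$ fails in the product of a frame for $\Sf^3$ and
a frame for $\Sf$. These are frames for $L$ and $L'$. This proves (i).

For (ii) we need a reduction in the other direction. Given a modal
formula $\varphi$, write the second-order sentence saying the following:
for every copy of the standard model of arithmetic and all frames
$\F,\F'$ on subsets of the universe, if all members of $L$ are valid in
$\F$ and all members of $L'$ are valid in $\F'$, then $\varphi$ is valid
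in $\F\times\F'$. This can be done because $L,L'$ are arithmetical, and
valuations and satisfaction relations are relations between G\"odel
numbers and points. The sentence is valid iff $\varphi\in L\times L'$.
\end{proof}

\section{Associativity}\label{ass-sec}

We use two known facts. The first comes from the many-sorted standard
translation. If the frames for each factor are defined by a first-order
sentence, then the product logic is recursively enumerable. By the
L\"owenheim--Skolem theorem, it is then also determined by products of
countable rooted frames.

The second is the theorem of Gabbay and Shehtman \cite{GS}, see also
\cite[Section 5.1]{GKWZ}. Call a 2-frame {\it commuting} if it validates
\begin{equation}\label{com}
\Dm_1\Dm_2v\leftrightarrow\Dm_2\Dm_1v\quad\text{and}\quad
\Dm_1\Box_2v\to\Box_2\Dm_1v .
\end{equation}
This is a first-order condition. Let $L_1,L_2$ be among the five logics
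of Theorem~\ref{ass-t}. Then the frames for $L_1\times L_2$ are exactly
the commuting frames whose two reducts are frames for $L_1$ and $L_2$.
Moreover, each countable rooted frame of this kind is a p-morphic image
of the product of a frame for $L_1$ and a frame for $L_2$.

\begin{proof}[Proof of Theorem~\ref{ass-t}]
A product of p-morphisms is a p-morphism. So the two facts give
\begin{align*}
(L_1\times L_2)\times L_3&=L_1\times L_2\times L_3,\\
(L_1\times L_2)\times(L_3\times L_4)&=L_1\times L_2\times L_3\times L_4,
\end{align*}
and both logics are recursively enumerable. The first one lies between
$\K^3$ and $\Sf^3$. Hence Theorem~\ref{main-t}(ii) applies to its product
with $L_4$.
\end{proof}

For the last theorem we encode two modalities in one, by a variant of the
simulation method of Thomason \cite{Th}.

\begin{proof}[Proof of Theorem~\ref{uni-t}]
In the language of one modality $\Dm$, put
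$$c_1=\Dm\Box\bot,\qquad c_2=\Dm(\Dm\top\land\Box\Box\bot),\qquad
c_0=\Dm c_2 .$$
For $i=1,2$, the compound modality
$\Dm(c_i\land\Dm(c_0\land\varphi))$ is the diamond of a first-order
definable relation. For a frame $\G$, let $\G^\circ$ result from
replacing its first relation by these two relations. For a formula
$\varphi$, let $\varphi^\circ$ result from replacing $\Dm_1,\Dm_2$ by the
compound modalities. Then $\G\models\varphi^\circ$ iff
$\G^\circ\models\varphi$, and $(\G\times\G')^\circ=\G^\circ\times\G'$.

Let $L_0$ be the logic of the 1-frames $\G$ for which $\G^\circ$ is
commuting. It contains the translations of (\ref{com}), so these are
exactly its frames, and one first-order sentence defines them. By our two
facts, $L_0\times(\Sf\times\Sf)$ and $L_0\times\Sf\times\Sf$ are
recursively enumerable. We show that $\sigma$ is valid iff
$\Tr(\sigma)^\circ\in(L_0\times\Sf)\times\Sf$.

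If $\varphi\in\K^3=(\K\times\K)\times\K$, then
$\varphi^\circ\in L_0\times\Sf$. So $\G^\circ\models\K^3$ for every frame
$\G$ for $L_0\times\Sf$. If $\sigma$ is valid, then
$\Tr(\sigma)\in\K^3\times\Sf$, and therefore
$\Tr(\sigma)^\circ\in(L_0\times\Sf)\times\Sf$.

Suppose that $\sigma$ is not valid. Then $\Tr(\sigma)$ fails in some
$\F\times\langle W,W\times W\rangle$, with an embedding
$h:\Cm\F\to\Cm N^3$. Define a 2-frame $\F^+$ on $F\times\{0,\dots,4\}$.
Writing its subsets as 5-tuples of subsets of $F$, its first relation is
given by
$$\Dm(X_0,\dots,X_4)=(X_1\cup X_2,\ \Dm_1X_0\cup X_3,\
\Dm_2X_0\cup X_4,\ \emptyset,\ X_3).$$
Its second relation is $R_3$ on each of the five layers. As $R_1,R_2$ are
reflexive, $c_1$ holds exactly on layers $1$ and $4$, $c_2$ exactly on
layer $2$, and $c_0$ exactly on layer $0$. So the two compound relations
are copies of $R_1,R_2$ on layer $0$, and are empty elsewhere. Thus $\F$
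is isomorphic to a generated subframe of $(\F^+)^\circ$, and
$\Tr(\sigma)^\circ$ fails in $\F^+\times\langle W,W\times W\rangle$.

The same construction applied to the cube $N^3$ gives a frame isomorphic
to $\G\times\langle N,N\times N\rangle$, where $\G$ is a 1-frame on
$N^2\times\{0,\dots,4\}$ and $\G^\circ$ is commuting. This is a frame for
$L_0\times\Sf$. Applying $h$ on each layer embeds $\Cm\F^+$ in its
complex algebra. Hence $\F^+\models L_0\times\Sf$, and
$\Tr(\sigma)^\circ\notin(L_0\times\Sf)\times\Sf$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Andr\'eka, H., and N\'emeti, I., {\it Formalizing set theory
in weak logics, searching for the weakest logic with G\"odel's
incompleteness property.} arXiv preprint, November 2011.

\bibitem{Er} Erd\H os, P., {\it Graph theory and probability.} Canadian
Journal of Mathematics 11 (1959), 34--38.

\bibitem{GKWZ} Gabbay, D. M., Kurucz, A., Wolter, F., and Zakharyaschev,
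M., {\it Many-dimensional modal logics: theory and applications.}
Elsevier, 2003.

\bibitem{GS} Gabbay, D. M., and Shehtman, V. B., {\it Products of modal
logics, part 1.} Logic Journal of the IGPL 6 (1998), 73--146.

\bibitem{Gab} Gabelaia, D., Kurucz, A., Wolter, F., and Zakharyaschev,
M., {\it Products of `transitive' modal logics.} Journal of Symbolic
Logic 70 (2005), 993--1021.

\bibitem{HH} Hirsch, R., and Hodkinson, I., {\it Relation algebras by
games.} North-Holland, 2002.

\bibitem{HH09} Hirsch, R., and Hodkinson, I., {\it Strongly representable
atom structures of cylindric algebras.} Journal of Symbolic Logic 74
(2009), 811--828.

\bibitem{HHK} Hirsch, R., Hodkinson, I., and Kurucz, A., {\it On modal
logics between $\K\times\K\times\K$ and $\Sf\times\Sf\times\Sf$.} Journal
of Symbolic Logic 67 (2002), 221--234.

\bibitem{Jo} Johnson, J. S., {\it Nonfinitizability of classes of
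representable polyadic algebras.} Journal of Symbolic Logic 34 (1969),
344--352.

\bibitem{Ku07} Kurucz, A., {\it Combining modal logics.} In: Handbook of
Modal Logic, Elsevier, 2007, 869--924.

\bibitem{Ku10} Kurucz, A., {\it On the complexity of modal
axiomatisations over many-dimensional structures.} In: Advances in Modal
Logic 8, College Publications, 2010.

\bibitem{Ma} Maddux, R., {\it The equational theory of $CA_3$ is
undecidable.} Journal of Symbolic Logic 45 (1980), 311--316.

\bibitem{Se} Segerberg, K., {\it Two-dimensional modal logic.} Journal of
Philosophical Logic 2 (1973), 77--96.

\bibitem{Sh} Shehtman, V. B., {\it Two-dimensional modal logics.}
Mathematical Notes 23 (1978), 417--424.

\bibitem{TG} Tarski, A., and Givant, S., {\it A formalization of set
theory without variables.} AMS Colloquium Publications 41, 1987.

\bibitem{Th} Thomason, S. K., {\it Reduction of second-order logic to
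modal logic.} Zeitschrift f\"ur mathematische Logik und Grundlagen der
Mathematik 21 (1975), 107--114.

\end{thebibliography}
\end{document}
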